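\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of the bound for the boundary singular set]
{A short proof of the dimension bound for the boundary singular set in
Lipschitz domains with small Lipschitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\not\equiv0$ solve $\dv(A\nabla u)=0$ in a domain $\Omega\subset\R^d$,
with $A$ symmetric, uniformly elliptic and Lipschitz. Suppose that $u$
vanishes on a piece $\Sigma$ of the boundary which is a Lipschitz graph of
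small slope. Gallegos proved that the points of $\Sigma$ near which $u$ changes
sign form a set of local Minkowski dimension at most $d-1-\epsilon_1(d)$. We
give a short proof of this theorem. It uses a frequency function centered on
$\Sigma$ that is monotone up to a small power of the radius, and a single lemma
on cubes that treats large and bounded frequencies together.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros of a solution $u$ of an elliptic equation in a
Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, near an open set
$\Sigma\subset\partial\Omega$ on which $u=0$. We consider the
\emph{singular set}
\[
\cS=\Sigma\cap\overline{\{y\in\Omega: u(y)=0\}},
\]
and we give a new proof of the following result of J.~M. Gallegos
\cite[Theorem 1.1]{Ga}.

\begin{theorem}\label{thm:main}
There are constants $\epsilon_1=\epsilon_1(d)>0$ and
$\tau_0=\tau_0(d,\Lambda)>0$ with the following property. Suppose that
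$\Omega\subset\R^d$ is a Lipschitz domain, and that $A$ is a symmetric matrix
with Lipschitz entries on $\overline\Omega$ and
$\Lambda^{-1}I\le A\le\Lambda I$. Suppose that $\Sigma=B\cap\partial\Omega$ is
a Lipschitz graph of slope less than $\tau_0$, where $B$ is an open ball with
center on $\partial\Omega$. If $u\in C(\overline\Omega)$ is a nonzero solution
of $\dv(A\nabla u)=0$ in $\Omega$ and $u=0$ on $\Sigma$, then there are
countably many open balls $B_i$ with centers on $\Sigma$ for which
\begin{enumerate}
\item in each $B_i\cap\Omega$, either $u>0$ everywhere or $u<0$ everywhere,
\item for every compact $K\subset\Sigma$, the upper Minkowski dimension of
$K\setminus\bigcup_iB_i$ does not exceed $d-1-\epsilon_1$.
\end{enumerate}
When $d=2$, the sets $K\setminus\bigcup_iB_i$ are finite.
\end{theorem}

The theorem grew out of a question of F.-H. Lin \cite{Lin}: can a nonzero
harmonic function that vanishes on $\Sigma$ have zero normal derivative on a
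subset of positive measure? It cannot in convex domains \cite{AEK} or in
$C^{1,\mathrm{Dini}}$ domains \cite{AE,KN}, where Almgren's frequency function
is bounded. X.~Tolsa \cite{To} obtained the same answer in Lipschitz domains
with small constant, without such a bound, by adapting the hyperplane lemma of
A.~Logunov \cite{Lo}. Logunov, Malinnikova, Nadirashvili and Nazarov
\cite{LMNN} added a second hyperplane lemma, which produces a ball without zeros
wherever the frequency is bounded. The proof in \cite{Ga} extends both lemmas to
variable coefficients, and combines them on a tree of Whitney cubes through a
modified frequency and a large deviation estimate. Y.~Cai \cite{Cai} carried
this scheme over to quasiconvex domains.

Two recent papers treat harmonic functions. Cai, Jeznach, Pacati and Puliatti
\cite{CJPP} make Tolsa's theorem quantitative, again with the two hyperplane
lemmas. Jeznach and Tolsa \cite{JT} prove that in $C^1$ domains $\cS$ has
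Hausdorff dimension at most $d-2$. That exponent is sharp, but their result does
not contain Theorem \ref{thm:main}, which concerns Minkowski dimension,
Lipschitz boundaries and variable coefficients.

Our proof has three ingredients.
\begin{itemize}
\item We define the frequency $N(x,r)$ directly at points $x\in\Sigma$, using
slightly eccentric ellipsoids with a focus at $x$. Then $r^{\kappa}N(x,r)$ is
nondecreasing for a small $\kappa$ (Proposition \ref{prop:mono}). We need no
Whitney cubes and no lemmas on changing the center. The proof compares
energies, so it does not involve boundary values of $\nabla u$.
\item The hyperplane lemma holds as soon as the frequency is at least $3/2$
(Lemma \ref{lem:cubes}). There is no need for the frequency to be large.
\item The frequency is at least $3/2$ on $\cS$, at all scales (Lemma
\ref{lem:gap}). This follows from the maximum principle with a quadratic
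barrier. It replaces the second hyperplane lemma, including the boundary Harnack
theory and the Green function estimates used for that lemma in \cite{Ga}.
\end{itemize}
The dimension bound then follows by adding up the frequencies of the cubes that
meet $\cS$. Apart from textbook elliptic theory, it uses only the classical
interior three-ball inequality.

Several of the devices are borrowed. The frequency is a variant of those in
\cite{GL,KN}. Correcting a lack of star-shapedness by a vertical shift is an
idea from \cite{AE,KN}, and the use of inner variations goes back to Almgren
(see \cite{DLS}). Lemma \ref{lem:cubes} follows the pattern of
\cite{Lo,To,LMNN}, and Lemma \ref{lem:strip} follows the approach to the Cauchy
problem in \cite{ARRV}. The barrier is of the kind used by Caffarelli for the
obstacle problem \cite{Caf}. For harmonic functions in $C^1$ domains, a version
of Lemma \ref{lem:gap} in the limit $r\to0$ is contained in
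\cite[Theorem 1.2]{JT}. Sums like the one in Section \ref{sec:proof} appear in
the nodal volume estimates of \cite{LMNN,Ga} and, as expectations, in
\cite{CJPP}. For the finiteness statement in the plane we keep the short
argument of \cite{Ga}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} normalizes the
problem and lists the facts that we quote. Sections \ref{sec:freq},
\ref{sec:cubes} and \ref{sec:zeros} contain the three ingredients, in the order
above. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Flat solutions and some standard facts on elliptic PDEs}
\label{sec:prelim}

\noindent\textbf{Notation:} we write $y=(y',y_d)\in\R^{d-1}\times\R$,
$B_r=B(0,r)$ and $L=\dv(A\nabla\,\cdot\,)$. Matrices carry the operator norm.
The constants $C$, $c$, and those implicit in $\lesssim$ and $O(\cdot)$, depend
only on $d$.

\subsection{Normalizing the domain and the matrix}\label{sec:normal}

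\begin{definition}
Let $0<\tau\le1/100$. A function $u\in C(B_4)$ is a \emph{$\tau$-flat solution}
if it comes with a domain $\Omega$ and a symmetric matrix $A$ such that
\begin{itemize}
\item $\Omega=\{y_d>\varphi(y')\}$, where $\varphi:\R^{d-1}\to\R$ is
$\tau$-Lipschitz and $\varphi(0)=0$,
\item $|A(y)-I|\le\tau$ and $|A(y)-A(z)|\le\tau|y-z|$ for $y,z\in B_4$,
\item $Lu=0$ in $B_4\cap\Omega$, $u=0$ in $B_4\setminus\Omega$, and $u$ does not
vanish identically in any ball contained in $B_4\cap\Omega$.
\end{itemize}
In this setting $\Sigma=B_4\cap\partial\Omega$, and $\cS$ is defined as before.
\end{definition}

If $u$ is $\tau$-flat, so is every nonzero multiple of $u(x+r\,\cdot\,)$, for
$x\in\Sigma\cap B_1$ and $0<r\le1/2$.

Given $\tau$, let $u$ be as in Theorem \ref{thm:main} with
$\tau_0=\tau/(2\Lambda)$. Then $u$ becomes $\tau$-flat after an affine change of
variables around any $p\in\Sigma$. To see this, extend $u$ by zero, extend $A$
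to a symmetric Lipschitz matrix on $\R^d$, and put $S=A(p)^{1/2}$. The function
$u(p+rSy)$ solves the equation with matrix $S^{-1}A(p+rSy)S^{-1}$. This matrix
equals $I$ at the origin, and its Lipschitz constant tends to $0$ with $r$.
Since $|S||S^{-1}|\le\Lambda$, the new boundary is locally the image of a
hyperplane under the identity plus a $\Lambda\tau_0$-Lipschitz map. It is
therefore a graph of slope at most $\Lambda\tau_0/(1-\Lambda\tau_0)\le\tau$. It
remains to rotate and to take $r$ small. That $u$ vanishes in no ball of
$\Omega$ is the usual consequence of Theorem \ref{thm:three} below.

\subsection{Quoted results}
Let $u$ be $\tau$-flat. Caccioppoli's inequality for $(\pm u-t)^+$, with
$t\downarrow0$, shows that $u\in W^{1,2}_{\mathrm{loc}}(B_4)$ and that $|u|$ is
a subsolution in $B_4$. Put $M(x,r)=\sup_{B(x,r)}|u|$. We use the maximum
principle and the following estimates from \cite[Chapter 8]{GT}, for balls
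compactly contained in $B_4$:
\begin{align}
M(x,r/2)&\lesssim r^{-d/2}\|u\|_{L^2(B(x,3r/4))},\label{eq:bounded}\\
\|u\|_{C^{\alpha}(B_{1/2})}&\lesssim M(0,1)
 \quad\text{for some }\alpha=\alpha(d)>0,\label{eq:holder}\\
|\nabla u(y)|&\lesssim r^{-1}M(y,r)
 \quad\text{if }B(y,r)\subset\Omega.\label{eq:gradient}
\end{align}
We also use the interior three-ball inequality; see \cite{GL,ARRV}.

\begin{theorem}\label{thm:three}
There is $\theta=\theta(d)\in(0,1)$ with the following property. Let $B$ be a
ball of radius at most $1$, and let $A$ be symmetric and $1$-Lipschitz in $3B$,
with $|A-I|\le1/2$. If $Lv=0$ in $3B$, then
\[
\|v\|_{L^2(2B)}\lesssim\|v\|_{L^2(B)}^{\theta}\,\|v\|_{L^2(3B)}^{1-\theta}.
\]
\end{theorem}

Throughout Sections \ref{sec:freq}--\ref{sec:zeros}, $u$ is a $\tau$-flat
solution.

\section{A frequency function centered on the boundary}\label{sec:freq}

Let $x\in\Sigma\cap B_1$ and $0<r\le1$. We translate $x$ to the origin and set
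\[
\rho(y)=|y|-5\tau y_d,\qquad V_r=\{\rho<r\},\qquad
\mu=(A\nabla\rho,\nabla\rho),\qquad X=\frac{\rho\,A\nabla\rho}{\mu}.
\]
The set $V_r$ is an ellipsoid with $B_{3r/4}\subset V_r\subset B_{2r}$, and
$(X,\nabla\rho)=\rho$. In $B_2$, each of $\rho/|y|-1$, $\nabla\rho-y/|y|$ and
$A-I$ is $O(\tau)$ and has gradient $O(\tau/|y|)$. The same is then true of
$\mu-1$ and $(X-y)/|y|$. So $X$ and $\mu X$, extended by $0$ at the origin, are
Lipschitz, and almost everywhere
\begin{equation}\label{eq:X}
DX=I+O(\tau),\qquad \dv(\mu X)=d+O(\tau).
\end{equation}

The purpose of the term $-5\tau y_d$ is to make $X$ point out of $\Omega$. If
$y\in B_2\setminus\Omega$ and $y\ne0$, then $y_d\le\tau|y|$, so
$(A\nabla\rho)_d\le\tau-5\tau+\tau|\nabla\rho|\le-2\tau$. As
$|A\nabla\rho|\le2$, this gives $X_d(y)\le-\tau|X(y)|$. Since $\varphi$ is
$\tau$-Lipschitz,
\begin{equation}\label{eq:out}
y+tX(y)\notin\Omega\qquad\text{for all }y\in B_2\setminus\Omega,\ t\ge0.
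\end{equation}

\begin{definition}
Let
\[
H(r)=\int_{V_r}\mu u^2,\qquad
D(r)=\frac12\int_{V_r}(r^2-\rho^2)(A\nabla u,\nabla u).
\]
The \emph{frequency} and the \emph{height} of $u$ at $x$ are
\[
N(x,r)=\frac{D(r)}{H(r)},\qquad h(x,r)=\big(r^{-d}H(r)\big)^{1/2}.
\]
\end{definition}

The functions $H$ and $D$ are positive and $C^1$. The frequency is invariant
under the rescalings of Section \ref{sec:normal}, and \eqref{eq:bounded} gives
\begin{equation}\label{eq:hM}
M(x,r/2)\lesssim h(x,r)\lesssim M(x,2r).
\end{equation}

\begin{propo}\label{prop:mono}
There is $C_0=C_0(d)$ such that, with $\kappa=C_0\tau$, the function
$r^\kappa N(x,r)$ is nondecreasing on $(0,1]$ and
$|r\,\partial_r\log h(x,r)-N(x,r)|\le\kappa$. In particular, for
$0<s\le t\le r\le1$,
\begin{equation}\label{eq:growth}
(s/r)^\kappa N(x,s)-\kappa\le t\,\partial_t\log h(x,t)
\le(r/s)^\kappa N(x,r)+\kappa.
\end{equation}
\end{propo}

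\begin{proof}
Let $w=\frac12(r^2-\rho^2)^+$. In $V_r$ we have $A\nabla w=-\mu X$ and
$(X,\nabla w)=-\rho^2$. Testing the equation with
$wu\in W^{1,2}_0(V_r\cap\Omega)$ gives
\begin{equation}\label{eq:D}
D=\int_{V_r}\mu u\,(X,\nabla u).
\end{equation}
By the coarea formula, the divergence theorem and \eqref{eq:X},
\begin{equation}\label{eq:H}
rH'=\int_{\partial V_r}\frac{r\mu u^2}{|\nabla\rho|}\,d\sigma
=\int_{V_r}\dv(u^2\mu X)=2D+(d+O(\tau))H.
\end{equation}
This proves the assertion about $h$.

\begin{claim}
$\displaystyle rD'\ge(d-C\tau)D+2\int_{V_r}\mu\,(X,\nabla u)^2$.
\end{claim}

By \eqref{eq:D} and the Cauchy--Schwarz inequality, the last integral is at
least $D^2/H$. So the claim gives $rD'/D\ge d-C\tau+2N$. Together with
\eqref{eq:H} this yields $rN'/N\ge-C\tau$, which is the required monotonicity.

To prove the claim, let $Z=wX$ and $\Phi_t(y)=y+tZ(y)$. For small $t>0$, the map
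$\Phi_t$ is a bi-Lipschitz homeomorphism of $\R^d$ equal to the identity outside
$V_r$. By \eqref{eq:out}, the function $u_t=u\circ\Phi_t$ vanishes outside
$\Omega$. Hence $u_t-u\in W^{1,2}_0(V_r\cap\Omega)$, and Dirichlet's principle
gives
\begin{equation}\label{eq:dirichlet}
\int_{V_r}(A\nabla u,\nabla u)\,dz\le\int_{V_r}(A\nabla u_t,\nabla u_t)\,dy.
\end{equation}
On the right we substitute $z=\Phi_t(y)$ and write $\xi=\nabla u(z)$. With all
coefficients evaluated at $y=\Phi_t^{-1}(z)$, the integrand becomes
\begin{multline*}
\frac{\big(A(\xi+tDZ^T\xi),\,\xi+tDZ^T\xi\big)}{\det(I+tDZ)}\\
=(A\xi,\xi)+t\big[2(A\xi,DZ^T\xi)-(A\xi,\xi)\dv Z\big]+O(t^2|\xi|^2).
\end{multline*}
By \eqref{eq:X} and the Lipschitz bound for $A$,
\begin{gather*}
DZ^T\xi=w\xi+(X,\xi)\nabla w+O(\tau w|\xi|),\qquad
\dv Z=(d+O(\tau))w-\rho^2,\\
A(y)=A(z)+O(t\tau w).
\end{gather*}
So the integrand is at most $(A(z)\xi,\xi)+tF(y,\xi)+Ct^2|\xi|^2$, where
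\[
F(y,\xi)=\big((2-d+C\tau)w+\rho^2\big)(A\xi,\xi)-2\mu\,(X,\xi)^2.
\]
The coefficients of this quadratic form are bounded and continuous in
$V_r\setminus\{0\}$. We insert the bound in \eqref{eq:dirichlet}, cancel the
energy of $u$, divide by $t$ and let $t\downarrow0$. Dominated convergence gives
$\int_{V_r}F(z,\nabla u(z))\,dz\ge0$. This is the claim, because
$\int_{V_r}\rho^2(A\nabla u,\nabla u)=rD'-2D$.
\end{proof}

\section{The frequency function on boundary cubes}\label{sec:cubes}

Let $Q_0\subset\R^{d-1}$ be the closed cube centered at the origin with side
length $\ell(Q_0)=1/d$. The part of $\Sigma$ over $Q_0$ lies in $B_1$. Given an
integer $k$, the \emph{children} of a cube $Q$ are the $k^{d-1}$ closed cubes of
side $\ell(Q)/k$ into which it divides.

\begin{lemma}\label{lem:cubes}
There is an integer $k=k(d)\ge2$ such that the following holds if $\tau$ is
small enough, depending only on $d$. Let $Q\subset Q_0$ be a cube and let
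$m\ge3/2$. Suppose that for each child $q$ of $Q$ we are given $x_q\in\Sigma$
with $x_q'\in q$ and $N(x_q,\ell(q))\ge m$. Then $N(x_q,\ell(Q))>2m$ for some
child $q$.
\end{lemma}

We first show that a solution which is much smaller than $\delta$ in a boundary
strip of width comparable to $\delta$ is small in a ball of fixed size.

\begin{lemma}\label{lem:strip}
Let $\tau\le\delta\le1/20$ and $0<\eta\le1$. If $|u|\le1$ in $B_{1/4}$ and
$|u|\le\delta\eta$ in $B_{1/4}\cap\{y_d\le4\delta\}$, then
$\|u\|_{L^2(B_{1/20})}\lesssim\eta^\theta$.
\end{lemma}

\begin{proof}
Let $U=B_{1/5}$. Let $\chi=\chi(y_d)$ be $0$ for $y_d\le2\delta$, $1$ for
$y_d\ge3\delta$, and linear in between. On $U\cap\{2\delta<y_d<3\delta\}$ we
have $|u\nabla\chi|\le\eta$ and, by \eqref{eq:gradient},
$|\nabla u|\lesssim\eta$. Let $v$ be the solution of $Lv=0$ in the whole ball
$U$ with $f:=\chi u-v\in W^{1,2}_0(U)$. Testing the equation for $v$ with $f$,
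and the equation for $u$ with $\chi f$, we get
\begin{align*}
\int_U(A\nabla f,\nabla f)
&=\int_Uu\,(A\nabla\chi,\nabla f)-\int_Uf\,(A\nabla u,\nabla\chi)\\
&\lesssim\eta\int_U\big(|\nabla f|+|f||\nabla\chi|\big)
\le2\eta\int_U|\nabla f|.
\end{align*}
The last step holds because on almost every vertical line
$\sup|f|\le\int|\partial_df|\,dy_d$ and $\int|\chi'|\,dy_d=1$. By the
Cauchy--Schwarz and Poincar\'e inequalities, $\|f\|_{L^2(U)}\lesssim\eta$. Since
$|(1-\chi)u|\le\eta$ in $U$, it follows that $\|u-v\|_{L^2(U)}\lesssim\eta$.

The ball $B=B(-e_d/20,1/20)$ lies in $\{y_d<0\}$, and
$B_{1/20}\subset2B\subset3B\subset U$. Thus $\|v\|_{L^2(B)}\lesssim\eta$ and
$\|v\|_{L^2(3B)}\lesssim1$. Theorem \ref{thm:three} gives
$\|v\|_{L^2(2B)}\lesssim\eta^\theta$, and the same bound follows for $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cubes}]
We take $\delta=1/k$ small depending on $d$, and then $\tau$ so small that
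\[
\tau\le\delta,\qquad\delta^\kappa-\kappa\ge5/6,\qquad
2\cdot40^\kappa+\kappa\le3.
\]
No constant below depends on $\delta$, $\tau$ or $m$. Choose a child containing
the center of $Q$, move its given point to the origin, and rescale so that
$\ell(Q)=1$ and $M(0,1/2)=1$. Then $Q\supset\{|y'|\le1/4\}$. Suppose, for a
contradiction, that $N(0,1)\le2m$.

Let $y\in B_{1/4}\cap\Omega$ with $y_d\le4\delta$, and let $q$ be a child
containing $y'$. Then $|y-x_q|<C_1\delta$ with $C_1=\sqrt d+5$, and so
$B(x_q,1/5)\subset B_{1/2}$. Since $N(x_q,\delta)\ge m\ge1$, \eqref{eq:growth}
gives $t\,\partial_t\log h(x_q,t)\ge5m/6$ for $\delta\le t\le1$. By
\eqref{eq:hM},
\[
|u(y)|\lesssim h(x_q,2C_1\delta)\le(20C_1\delta)^{5m/6}\,h(x_q,1/10)
\lesssim(20C_1\delta)^{5m/6}.
\]
For small $\delta$ we conclude that
\[
|u(y)|\le(C\delta)^{5m/6}\le\delta^{3m/4}\le\delta\cdot\delta^{m/12},
\]
where the last inequality is exactly the hypothesis $m\ge3/2$.

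Lemma \ref{lem:strip} with $\eta=\delta^{m/12}$ now gives
$h(0,1/40)\lesssim\delta^{\theta m/12}$. On the other hand, \eqref{eq:growth}
gives $t\,\partial_t\log h(0,t)\le3m$ for $1/40\le t\le1$. Therefore
\[
1=M(0,1/2)\lesssim h(0,1)\le40^{3m}\,h(0,1/40)
\lesssim\big(40^3\delta^{\theta/12}\big)^m.
\]
As $m\ge1$, this is false when $\delta$ is small enough depending on $d$.
\end{proof}

\section{The frequency function at singular points}\label{sec:zeros}

\begin{lemma}\label{lem:gap}
If $\tau$ is small enough, depending only on $d$, then $N(x,r)\ge3/2$ for all
$x\in\cS\cap B_1$ and $0<r\le1$.
\end{lemma}

We deduce this from a decay estimate between two fixed scales.

\begin{lemma}\label{lem:decay}
Let $0<s\le1/8$, and let $\tau$ be small enough depending on $s$ and $d$. If
$0\in\cS$, then $M(0,s)\le Cs^2M(0,1)$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Normalize $M(0,1)=1$. There is $C_2=C_2(d)$ such that, for small $\tau$, some
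$a\in\R$ satisfies
\begin{equation}\label{eq:linear}
|u(y)-ay_d^+|\le C_2s^2\qquad\text{in }B_{2s}.
\end{equation}
Indeed, consider any sequence of normalized $\tau_j$-flat solutions with
$\tau_j\to0$. By \eqref{eq:holder}, a subsequence converges uniformly in
$B_{1/2}$. The limit $v$ is bounded by $1$, vanishes for $y_d\le0$, and is
harmonic for $y_d>0$. By odd reflection and Taylor's formula,
$|v(y)-ay_d^+|\le C|y|^2$ in $B_{1/4}$ for some $a$. So \eqref{eq:linear}, with
$C_2=4C+1$, cannot fail along the whole sequence.

Replacing $u$ by $-u$ if necessary, we assume $a\ge0$. By \eqref{eq:linear}, it
suffices to prove that $a\le4dC_2s$. Suppose instead that $a>4dC_2s$. For
$z\in\Sigma\cap B_s$, consider the barrier
\[
b(y)=(y_d-z_d)^2-\frac{|y-z|^2}{2d}.
\]
For small $\tau$ we have $Lb=1+O(\tau)\ge0$ in $B(z,s)$, and $b\le0=u$ on
$\Sigma$. If $y\in\Omega\cap\partial B(z,s)$, then $y_d-z_d\ge-\tau s$ and
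$|z_d|\le\tau s$, so $|y_d-z_d|\le y_d^++\tau s$. At such points, provided
$\tau\le1/(4d)$,
\[
\frac as\,b(y)\le a\Big(|y_d-z_d|-\frac s{2d}\Big)
\le ay_d^+-\frac{as}{4d}\le ay_d^+-C_2s^2\le u(y).
\]
By the maximum principle, $u\ge ab/s$ in $\Omega\cap B(z,s)$. In particular
$u(z+te_d)>0$ for $0<t<s$. As $z$ ranges over $\Sigma\cap B_s$, these segments
cover $\Omega\cap B_{s/2}$. This contradicts $0\in\cS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Apply Lemma \ref{lem:decay} to $u(x+\frac r2\,\cdot\,)$. With \eqref{eq:hM}, it
gives
\[
h(x,sr/4)\lesssim M(x,sr/2)\lesssim s^2M(x,r/2)\lesssim s^2h(x,r).
\]
Integrating the upper bound in \eqref{eq:growth} over $[sr/4,r]$ with respect to
$dt/t$, we obtain
\[
(4/s)^\kappa N(x,r)+\kappa\ge\frac{\log(c/s^2)}{\log(4/s)}.
\]
The right side tends to $2$ as $s\to0$. Fix $s=s(d)$ so that it is at least
$7/4$, and then take $\tau$, and with it $\kappa$, small.
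\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Every point of $\Sigma\setminus\cS$ has a neighborhood whose intersection with
$\Omega$ is connected and contains no zero of $u$. It is therefore the center of
a ball satisfying (1). Countably many of these balls cover
$\Sigma\setminus\cS$, and then $K\setminus\bigcup_iB_i\subset K\cap\cS$. Since
$K$ is compact, it is enough to estimate $\cS$ in some neighborhood of each
point $p\in\Sigma$.

\subsection{The dimension estimate}
Let $k$ be as in Lemma \ref{lem:cubes}. Fix $\tau=\tau(d)$ so small that Lemmas
\ref{lem:cubes} and \ref{lem:gap} hold and
\begin{equation}\label{eq:eps}
(k^{d-1}-1)k^\kappa+\tfrac12\le k^{d-1}-\tfrac14=:k^{d-1-\epsilon_1}.
\end{equation}
This defines $\epsilon_1=\epsilon_1(d)>0$, and we set $\tau_0=\tau/(2\Lambda)$.
By Section \ref{sec:normal}, we may assume that $u$ is $\tau$-flat and consider
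only the part of $\cS$ over $Q_0$.

For a cube $Q\subset Q_0$, define
\[
n(Q)=\sup\{N(x,\ell(Q)): x\in\cS,\ x'\in Q\},
\]
with $n(Q)=0$ if there is no such $x$. If there is one, then $n(Q)\ge3/2$ by
Lemma \ref{lem:gap}. The supremum is finite, because $\nabla u\in L^2(B_3)$ and
$x\mapsto\int_{B(x,\ell(Q)/2)}u^2$ is positive and continuous on the compact set
$\{x\in\Sigma:x'\in Q\}$.

By Proposition \ref{prop:mono}, every child $q$ of $Q$ has
$n(q)\le k^\kappa n(Q)$. Moreover, some child has $n(q)\le n(Q)/2$. Otherwise
Lemma \ref{lem:cubes} would apply with points $x_q\in\cS$ and
$m=\max(3/2,n(Q)/2)$, and it would give $n(Q)>2m\ge n(Q)$. Hence, by
\eqref{eq:eps},
\[
\sum_{q\text{ child of }Q}n(q)\le k^{d-1-\epsilon_1}\,n(Q).
\]
By iteration, the sum of $n(Q)$ over the descendants of $Q_0$ of generation $j$
is at most $n(Q_0)k^{j(d-1-\epsilon_1)}$. Each cube that meets the projection of
$\cS$ contributes at least $3/2$. So for every $j$, the part of $\cS$ over $Q_0$
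is covered by at most $n(Q_0)k^{j(d-1-\epsilon_1)}$ sets of diameter at most
$k^{-j}$. Its upper Minkowski dimension is therefore at most $d-1-\epsilon_1$.
\qed

\subsection{The planar case}
Here we argue as in \cite{Ga}, using the following classical representation
\cite[Section 16.1]{AIM}. If $u$ solves a uniformly elliptic equation
$\dv(A\nabla u)=0$ in a bounded simply connected domain $U\subset\mathbb C$,
then there is a quasiconformal homeomorphism $\phi$ of $\mathbb C$ such that
$u\circ\phi^{-1}$ is harmonic in $\phi(U)$.

Let $d=2$ and $p\in\Sigma$. Choose a Jordan domain $U\subset\Omega$ that agrees
with $\Omega$ near $p$. Compose $\phi$ with a conformal map of the Jordan domain
$\phi(U)$ onto the upper half-plane $\mathbb H$. By Carath\'eodory's theorem, we
obtain a homeomorphism $\Psi:\overline U\to\overline{\mathbb H}\cup\{\infty\}$,
and we may arrange that $\Psi(p)=0$. The function $v=u\circ\Psi^{-1}$ is
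harmonic and not identically zero in $\mathbb H$, and it vanishes continuously
on an interval around $0$.

By Schwarz reflection, $v=\operatorname{Im}G$ near $0$, where $G$ is
holomorphic, nonconstant and real on the real axis. For all small real $t\ne0$
we have $\partial_2v(t,0)=G'(t)\ne0$, so $v$ has no zeros in $\mathbb H$ near
$t$. Thus a punctured neighborhood of $p$ contains no point of $\cS$. It follows
that $K\cap\cS$ is finite for every compact $K\subset\Sigma$. \qed

\end{document}
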